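\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{Non-trivial roots of unity at ideal points\\ via traces of commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dunfield showed that the root of unity at an ideal point of the
$\SL(2,\C)$ character variety of a hyperbolic 3-manifold need not be
$\pm 1$. This note gives a short proof by hand, for both of his
examples, using only traces of commutators. The same method produces
roots of every order $n \geq 3$ on components containing a discrete
faithful character.
\end{abstract}

\section{Introduction}

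Culler and Shalen \cite{CS} showed how to obtain incompressible
surfaces in a 3-manifold from the ideal points of a curve of
$\SL(2,\C)$ characters. Cooper, Culler, Gillet, Long, and Shalen
\cite{CCGLS} found that when an ideal point detects a boundary slope,
the eigenvalue of that slope tends to a root of unity, and they asked
whether anything besides $\pm 1$ can occur. Dunfield \cite{Dun}
answered this with two hyperbolic manifolds, one giving fourth roots
and the other sixth roots. I will give a simpler proof of his theorem,
which is parts (a) and (b) below. Call a component of the character
variety \emph{canonical} if it contains a discrete faithful character.

\begin{theorem}
\leavevmode
\begin{enumerate}
\item[(a)] Let $N$ be the punctured torus bundle with monodromy
$\left(\begin{smallmatrix} -1 & -2 \\ -2 & -5 \end{smallmatrix}\right)$.
Each canonical component for $N$ is a rational curve with exactly four
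ideal points, and the root of unity at each of them is $\pm i$.
\item[(b)] Let $M$ be the census manifold m137, a knot complement in
$S^2 \times S^1$. Each canonical component for $M$ has an ideal point
whose slope is the meridian and whose root of unity is
$e^{\pm 2\pi i/3}$, a sixth root other than $\pm 1$.
\item[(c)] For each $n \geq 3$ there is a one-cusped hyperbolic
3-manifold $M_n$ with an ideal point, on a canonical component, whose
root of unity is $e^{\pm 2\pi i/n}$.
\end{enumerate}
\end{theorem}

Dunfield treats $N$ by solving for all seven trace coordinates of the
character variety. He treats $M$ through the gluing equations of a
triangulation, where the last step is a computer calculation of the
radical of an ideal. The manifold $M$ was studied again by Tillmann
\cite{Til} and by Gao \cite{Gao}, who computed its character variety.
Chesebro \cite{Che} realized every root of unity on some hyperbolic
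manifold, starting from the $A$-polynomial of the figure-eight knot
and using Myers' hyperbolic knots, hyperbolic Dehn surgery, and
degree-one maps. He also surveys examples due to Cooper and Long and
to Kuppum and Zhang. His ideal points are not on canonical components,
and he asked which roots occur there. Part (c) shows that every order
$n \geq 3$ does; I have not found this in the literature.

Section~\ref{background} fixes the definitions, and
Section~\ref{method} proves the matrix identities on which everything
rests. Parts (a), (b), and (c) are proved in Sections~\ref{N},
\ref{M}, and \ref{W}, which are independent of one another. From
\cite{Dun} I take the two manifolds and the presentations of their
groups, but none of the results about their character varieties.

\section{Background}\label{background}

Let $X_0$ be a canonical component of the character variety of a
one-cusped orientable hyperbolic 3-manifold of finite volume. I will
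use the following standard fact \cite[Prop.~1.1.1]{CGLS}:
\begin{quote}
$X_0$ is a curve, and the trace of every non-trivial peripheral
element is non-constant on $X_0$.
\end{quote}
Let $\widetilde X_0$ be the smooth projective model of $X_0$. For a
group element $g$, regard $\tr g$ as a rational function on
$\widetilde X_0$. A point $\xi \in \widetilde X_0$ is \emph{ideal} if
some $\tr g$ has a pole there. Suppose that a peripheral trace has a
pole at $\xi$, while a primitive peripheral element $\alpha$ has finite
trace $\lambda + \lambda^{-1}$ at $\xi$. Then $\alpha$ is the slope of
$\xi$, and $\lambda^{\pm 1}$ is its \emph{root of unity} \cite{CCGLS}.

A non-constant rational function on $\widetilde X_0$ takes every value.
So it is enough to name a value of some trace which forces a
peripheral trace to be infinite. This principle also underlies the
heuristic search in \cite{Dun}.

\section{Commutator method}\label{method}

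Write $[A,B] = ABA^{-1}B^{-1}$ for $A, B \in \SL(2,\C)$. I will use
$\tr AB + \tr AB^{-1} = \tr A \tr B$ without comment, as well as
Fricke's formula
\begin{equation}\label{fricke}
\tr[A,B] = \tr^2 A + \tr^2 B + \tr^2 AB - \tr A \tr B \tr AB - 2 .
\end{equation}
This trace is unchanged if $A$ and $B$ are swapped or either is
inverted. When $\tr A = \tr B$, the formula factors:
\begin{equation}\label{equal}
\tr[A,B] - 2 = (k-2)(k + 2 - \tr^2 A), \qquad k = \tr AB^{-1}.
\end{equation}
If $P = \diag(\mu, \mu^{-1})$ and
$A = \left(\begin{smallmatrix} p & q \\ r & s \end{smallmatrix}\right)$,
then $\tr[P,A] = 2ps - qr(\mu^2 + \mu^{-2})$, that is,
\begin{equation}\label{diag}
\tr[P,A] - 2 = -qr\,(\tr^2 P - 4).
\end{equation}
Comparing (\ref{diag}) for $P$ and for $P^2$ gives
\begin{equation}\label{square}
\tr[P^2,A] - 2 = (\tr[P,A] - 2)\tr^2 P,
\end{equation}
and by continuity this holds for all $P$, diagonalizable or not.

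\begin{lemma}
If $P \in \SL(2,\C)$ commutes with $L = [A,B]$ and $\tr L \neq \pm 2$,
then
\[
\tr[P,A] - 2 = (\tr^2 P - 4)\left(1 - \frac{\tr^2 A}{\tr L + 2}\right).
\]
\end{lemma}

\begin{proof}
Conjugate so that $L = \diag(\ell, \ell^{-1})$. Then $P$ is diagonal
too. Since $L^{-1}A = BAB^{-1}$ has the same trace as $A$, we have
$p/\ell + s\ell = p + s$, so $p = \ell s$. Hence
$ps = \ell \tr^2 A/(1+\ell)^2 = \tr^2 A/(\tr L + 2)$. Substitute
$-qr = 1 - ps$ into (\ref{diag}).
\end{proof}

Identities of this kind are classical in the study of two-generator
groups, and I claim no novelty for them. The Lemma is useful here
because it computes the trace of one peripheral element from another
that is a commutator.

\section{Punctured torus bundle}\label{N}

The monodromy of $N$ has trace $-6$, so $N$ is hyperbolic by Thurston's
theorem \cite{Ota}. Its group is
\[
\pi_1(N) = \langle a, b, t \mid tat^{-1} = (bab)^{-1},\
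tbt^{-1} = ba(bab)^{-3} \rangle,
\]
and $t$ and $l = [a,b]$ form a peripheral basis. On a canonical
component $X_0$, put $x = \tr a$, $y = \tr b$, $z = \tr ab$, and
$\sigma = z^2/2$. I will show that
\begin{equation}\label{answerN}
\tr l = \sigma + 4/\sigma - 2 \qquad\text{and}\qquad \tr t = \pm i\sigma .
\end{equation}

The first step, as in \cite{Dun}, is that the monodromy preserves
traces. Conjugation by $t$ takes $a$ to $(bab)^{-1}$ and $ba^{-2}$ to
$(ba)b^{-1}(ba)^{-1}$. Thus $x = \tr bab$ and $y = \tr ba^{-2}$, or
\[
2x = yz \qquad\text{and}\qquad 2y = x(xy - z).
\]
Neither $x$ nor $z$ is identically zero, since a matrix of trace $0$
has finite order and $\pi_1(N)$ is torsion-free. Multiplying the
second equation by $z$ and using the first gives $z^2 = 2x^2 - 4$. So
$x^2 = \sigma + 2$ and $y^2 = 2 + 4/\sigma$, and (\ref{fricke}) gives
$\tr l + 2 = y^2 + z^2 - x^2 = \sigma + 4/\sigma$. In particular
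$\sigma$ is non-constant. Next, $[t,a] = (ab)^{-2}$ has trace
$2\sigma - 2$, so the Lemma with $P = t$, $A = a$, $B = b$ reads
\[
2\sigma - 4 = (\tr^2 t - 4)\,\frac{4 - 2\sigma}{\sigma^2 + 4}.
\]
Hence $\tr^2 t = -\sigma^2$. This proves (\ref{answerN}), with a
constant sign because $X_0$ is irreducible.

At a zero of $\sigma$, the trace of $l$ is infinite and that of $t$ is
$0$, so the root of unity is $\pm i$. Approaching a pole of $\sigma$,
both traces become infinite and their ratio tends to $\pm i$, so the
ratio of the large eigenvalues of $t$ and $l$ does too. As $t$ and $l$
commute, this ratio is an eigenvalue of $tl$ or $tl^{-1}$, and the root
of unity is again $\pm i$.

The question of \cite{CCGLS} is now answered, and it remains only to
count the ideal points. At any other point of $\widetilde X_0$, the
functions $x$, $y$, $z$, and $\tr t$ are finite, and hence so is
$\tr g$ for each $g$ in the fiber group $F = \langle a,b \rangle$.
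Since $[g,t] \in F$, formula (\ref{fricke}) is a monic quadratic
equation for $\tr gt$ with finite coefficients. So $\tr gt$ is finite,
and by induction so is $\tr gt^m$ for all $m \in \Z$. Such a point is
therefore not ideal.

Finally, $(x,z)$ maps $X_0$ birationally to the conic
$z^2 = 2x^2 - 4$. Indeed, a generic value of $(x,z)$ determines $y$,
and so determines an irreducible representation of $F$ up to conjugacy.
This determines the image of $t$ up to sign, and (\ref{answerN}) fixes
the sign. So $\widetilde X_0 \cong \CP^1$, and on it $z$ has two zeros
and two poles. This proves (a).

\section{The manifold m137}\label{M}

The census description of the hyperbolic manifold $M$, as recorded in
\cite{Dun}, is
\[
\pi_1(M) = \langle a, b \mid b^2a^3b^2 = ab^3a \rangle,
\]
with peripheral basis $\alpha = a^{-1}b^{-1}$ (the meridian) and
$\beta = a^{-1}b^2a^4b^2$. On a canonical component, the non-constant
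function $\tr\alpha$ takes the value $-1$ at some point
$\xi \in \widetilde X_0$. I will show that $\tr\beta$ has a pole at
$\xi$, which proves (b).

Put $u = \alpha^{-1} = ba$ and $u_j = b^j u b^{-j}$. On substituting
$a = b^{-1}u$, the relation becomes $u_1u_0u_{-1} = u_{-1}u_1$, which
can be read in two ways:
\[
u_1u_0 = u_{-1}u_1u_{-1}^{-1} \qquad\text{and}\qquad
u_0 = [u_1^{-1}, u_{-1}].
\]
Let $z = \tr u$, $y = \tr b$, and $w = (z+1)y^2$. The first reading
says that $\tr u_1u_0 = z$, so
\begin{equation}\label{bu}
\tr[b,u] - 2 = \tr u_1u_0^{-1} - 2 = z^2 - z - 2 = (z-2)(z+1).
\end{equation}
By (\ref{square}), the trace $k = \tr u_1u_{-1}^{-1} = \tr[b^2,u]$
satisfies $k - 2 = (z-2)w$. The second reading and (\ref{equal}) give
$z - 2 = (k-2)(k+2-z^2)$. Dividing by $z-2$ leaves
\begin{equation}\label{answerM}
(z-2)\,w\,(w - z - 2) = 1 .
\end{equation}
Since $z(\xi) = -1$, this forces $w(\xi)$ to be finite and non-zero.
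Hence $y^2 = w/(z+1)$ has a pole at $\xi$.

Take representations whose characters tend to $\xi$, conjugated so that
$b = \diag(\mu,\mu^{-1})$ with $\mu \to \infty$, and write
$u = \left(\begin{smallmatrix} p & q \\ r & s \end{smallmatrix}\right)$.
By (\ref{diag}) and (\ref{bu}),
\[
qr = \frac{(2-z)\,w}{y^2(y^2-4)} \sim 3w(\xi)\,\mu^{-4}.
\]
Thus $p + s = z$ and $ps = 1 + qr$ are bounded, and so are $p$ and $s$.
The relation gives $\beta = a^{-1}(b^2ab^{-2}ab^3)a$, which is
conjugate to $ub^{-3}ub^4$. Therefore
\[
\tr\beta = p^2\mu + s^2\mu^{-1} + qr(\mu^7 + \mu^{-7})
\sim 3w(\xi)\,\mu^3 \longrightarrow \infty,
\]
as required.

\medskip
\noindent\emph{Remark \ref{M}.1.} Written in terms of $y$ and $z$,
equation (\ref{answerM}) is Gao's equation for the character variety
of $M$ \cite{Gao}. At $\xi$ it gives $w = e^{\pm\pi i/6}/\sqrt 3$, in
agreement with the shape of the one non-degenerate tetrahedron at
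Dunfield's ideal point.

\section{Covers of the Whitehead link}\label{W}

This section is not needed for Dunfield's theorem, but the cases
$n = 4$ and $n = 6$ give a second proof that fourth and sixth roots
occur.

Let $W$ be the exterior of the Whitehead link $K_1 \cup K_2$, with
meridians $a$ and $b$. The usual two-bridge presentation is
\[
\pi_1(W) = \langle a, b \mid al = la \rangle, \qquad
l = [b, c^{-1}], \quad c = aba^{-1},
\]
where $l$ is the longitude of $K_1$. For $n \geq 3$, the orbifold $O_n$
with underlying space $S^3 \setminus K_1$ and cone angle $2\pi/n$ along
$K_2$ is hyperbolic of finite volume \cite[Secs.~5 and 6]{NR}. Define
$e \colon \pi_1(W) \to \Z$ by $e(a) = e(b) = 1$, and let $M_n$ be the
cyclic cover of $O_n$ given by $e$ modulo $n$. It is a manifold because
$e(b) = 1$. It has one cusp because $e(a) = 1$, and $a^n, l$ is a
peripheral basis. Its group is the quotient of $G = e^{-1}(n\Z)$ by the
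normal closure of $b^n$.

First I describe a canonical component for $M_n$ in terms of $W$. In
the holonomy of $O_n$, the elements $a$ and $l$ are parabolics with a
common fixed point, so their lifts to $\SL(2,\C)$ commute. The holonomy
therefore lifts to a representation $\rho_0$ of $\pi_1(W)$, and we may
take $\tr\rho_0(b) = 2\cos(\pi/n)$. Thurston's dimension bound
\cite[Prop.~3.2.1]{CS} says that, for a compact orientable 3-manifold
bounded by $m$ tori, an irreducible representation which sends no
boundary group into $\{\pm I\}$ has its character on a component of
dimension at least $m$. Here $m = 2$, so the character of $\rho_0$ lies
on an irreducible curve $Y$ along which $y = \tr b$ is constant.

If $\rho$ has character in $Y$, then $\rho(b)^n = -I$. So the
representation $g \mapsto (-1)^{e(g)/n}\rho(g)$ of $G$ descends to
$\pi_1(M_n)$. This maps $Y$ to the character variety of $M_n$, taking
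$\rho_0$ to a discrete faithful representation. The map is
non-constant, since $\tr a^n$ or $\tr (ab)^n$ must vary on $Y$. Its
image is thus dense in a canonical component $X_0$, and so $\tr l$ is
non-constant on $Y$.

Now put $x = \tr a$ and $k = \tr[a,b] = \tr cb^{-1}$. Formula
(\ref{equal}), and the Lemma with $P = a$, $A = b$, $B = c^{-1}$, give
\[
\tr l - 2 = (k-2)(k+2-y^2) \qquad\text{and}\qquad
k - 2 = (x^2 - 4)\left(1 - \frac{y^2}{\tr l + 2}\right).
\]
Let $\zeta = e^{2\pi i/n}$, so that
$y^2 = 2 + \zeta + \zeta^{-1} \neq 0$. By the first equation $k$ is
non-constant, so $k = 1 + \zeta$ at some point of the smooth projective
model of $Y$. There
\[
\tr l = 2 + (\zeta - 1)(1 - \zeta^{-1}) = \zeta + \zeta^{-1} = y^2 - 2 .
\]
The last factor of the second equation then vanishes while its left
side does not, so $x$ has a pole, and hence so does $\tr a^n$. The
image of this point in $\widetilde X_0$ is an ideal point with slope
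$l$ and root of unity $\zeta^{\pm 1}$. This proves (c).

\medskip
\noindent\emph{Remark \ref{W}.1.} The canonical component for the
Whitehead link itself is well known; see for instance \cite{Lan}.
Chesebro's question concerns every individual root of unity, and part
(c) supplies only the pair $e^{\pm 2\pi i/n}$ among those of order $n$.

\end{document}
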